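\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate complex Monge-Amp\`ere equations]{A short proof of $C^{1,1}$ regularity for degenerate complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chu-Tosatti-Weinkove real Hessian estimate for complex Monge-Amp\`ere equations in a degenerate cohomology class, and of the resulting $C^{1,1}$ regularity for the homogeneous Dirichlet problem. It uses no Laplacian bound, no perturbation of eigenvalues and no balancing of third order terms. The regularity theorem requires the boundary data to be strictly positive in the complex tangent directions. This condition is missing from the original statement, and we show by an example that without it the solution need not be $C^1$.
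\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold $(M^n,\omega)$ with smooth boundary, consider the equation
$$(\omega+\ddbar\vp)^n=e^F\omega^n,\qquad \omega+\ddbar\vp>0.$$
Chu-Tosatti-Weinkove \cite{CTW1} bounded the real Hessian of $\vp$ independently of $\inf_MF$, and deduced that Chen's weak geodesics \cite{Ch} are $C^{1,1}$. In \cite{CTW2} they allowed the reference form to degenerate, improving the $C^{1,\alpha}$ results of Phong-Sturm \cite{PS}. Both proofs start from known gradient and Laplacian bounds and apply the maximum principle to the logarithm of the largest eigenvalue of $\nabla^2\vp$. The logarithm creates a negative third order term, and most of the work goes into controlling it \cite[Lemma 2.2]{CTW1}. In this paper we give a proof in which that term never appears.

We work in the setting of \cite{CTW2}. Thus $M^n$ is a compact connected K\"ahler manifold with smooth boundary $\de M\neq\emptyset$, carrying a smooth closed real $(1,1)$ form $\omega_0\ge0$ and an effective divisor $E$, possibly zero, which does not meet $\de M$. We fix a section $s$ of $\mathcal O(E)$ cutting out $E$, and assume that $\mathcal O(E)$ has a Hermitian metric $h$ whose curvature $R_h$ makes $\omega_0-\delta R_h$ K\"ahler for all small $\delta>0$. Let $\rho$ be a defining function for $\de M$, positive in the interior, and let $H=\ker\de\rho$ be the complex tangent bundle of $\de M$. The boundary is \emph{weakly pseudoconcave} if $\ddbar\rho\ge0$ on $H$.

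Given $\vp_0\in C^\infty(M)$ with $\theta:=\omega_0+\ddbar\vp_0\ge0$, the Dirichlet problem
\begin{equation}\label{HCMA}
(\omega_0+\ddbar\vp)^n=0\ \text{ on }M,\qquad \vp=\vp_0\ \text{ on }\de M,
\end{equation}
has a unique bounded $\omega_0$-psh solution, the envelope
\begin{equation}\label{env}
\vp=\sup\Big\{\psi\in\mathrm{PSH}(M,\omega_0)\ \Big|\ \limsup_{z\to p}\psi(z)\le\vp_0(p)\text{ for all }p\in\de M\Big\}.
\end{equation}

\begin{theorem}\label{mainthm}
Suppose that $\de M$ is weakly pseudoconcave and that
\begin{equation}\label{pos}
\theta \text{ is positive definite on }H.
\end{equation}
Then $\vp\in C^{1,1}_{\rm loc}(M\setminus E)$, up to and including the boundary.
\end{theorem}

This is \cite[Theorem 1.1]{CTW2}, except that \eqref{pos} is not assumed there. The statement without \eqref{pos} is false, even in the interior:

\begin{theorem}\label{thmex}
There are $M,\omega_0,\vp_0$ as above, with $n=2$, $\omega_0$ K\"ahler, $E=0$ and $\de M$ strictly pseudoconcave, such that $\vp$ fails to be differentiable at an interior point.
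\end{theorem}

The gap in \cite{CTW2} lies in a boundary Hessian bound quoted from the literature, whose proof needs some strict positivity (see \cite{CM} for a version in which the positivity degenerates at a controlled rate). Condition \eqref{pos} holds whenever $\theta>0$ along $\de M$, as in \cite[Corollary 1.3]{CTW1}. It also holds for the geodesic rays of \cite[Section 3]{CTW2}, whose boundary data are K\"ahler on the fibers. The main \emph{a priori} estimate \cite[Theorem 2.1]{CTW2} is unaffected, and we prove it in full, with no added hypothesis, as Theorem \ref{thmap}. We also prove the gradient and boundary estimates. The only substantial result we quote is the solvability of the nondegenerate Dirichlet problem.

The idea is as follows. Suppose that $e^{-Av}\nabla^2v(\xi,\xi)/|\xi|^2$ is maximal at a vector $\xi$, where $v$ is the potential. We extend $\xi$ to a local holomorphic vector field $X=f\xi$, choosing $f$ so that $e^{Av}|X|^2$ has a critical point. This removes the gradient term from the maximum principle. Since $\log|f|$ is pluriharmonic and the maps $z\mapsto z+tX(z)$ are holomorphic, the price is only an error quadratic in $\nabla v$. The same choice gives the gradient estimate.

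Holomorphic changes of variable were used to bound real Hessians on domains by Bedford-Taylor \cite{BT1}, B\l ocki \cite{Bl1} and, recently, Gao-Ma-Yu-Zhang \cite{GMYZ}, who differentiate the equation twice along linear flows. Our Lemma \ref{lemvar} is a local form of that computation. What we add is the choice of $X$ in Lemma \ref{lemtouch}, which depends on the solution and needs no symmetry of $M$. As in \cite{PS,CTW2}, we treat $E$ by Tsuji's trick \cite{Ts}. The gradient estimate and the use of a concave weight in it are due to B\l ocki \cite{Bl2} and Phong-Sturm \cite{PS}. The boundary estimate follows \cite{CKNS,Gu,Ch,Bo}, shortened by approximately tangential affine vector fields as in Krylov's method (see \cite{DS}).

\section{Proof of Theorem \ref{mainthm}}

Fix $\delta>0$ such that $\omega:=\omega_0-\delta R_h=\sqrt{-1}g_{i\ov j}dz^i\wedge d\ov z^j$ is K\"ahler, and scale $s$ so that $|s|_h\le1$. Norms and covariant derivatives refer to $g$. For $0\le\gamma\le1/2$ put
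$$\omega^{(\gamma)}=(1-\gamma)\omega_0+\gamma\omega,\qquad \theta_\gamma=(1-\gamma)\theta+\gamma\omega.$$

We use the following existence theorem (\cite[Theorem 1.3]{Bl3}, see also \cite{Bo}). \emph{Let $\alpha$ be a K\"ahler form and $dV$ a smooth positive volume form on $M$. If $\underline\phi\in C^\infty(M)$ satisfies $\alpha+\ddbar\underline\phi>0$ and $(\alpha+\ddbar\underline\phi)^n\ge dV$, then there is $\phi\in C^\infty(M)$ with $\alpha+\ddbar\phi>0$, $(\alpha+\ddbar\phi)^n=dV$ and $\phi=\underline\phi$ on $\de M$.}

Since $\theta_\gamma\ge\gamma\omega$, for $\gamma>0$ we may take $\alpha=\omega^{(\gamma)}$ and $\underline\phi=(1-\gamma)\vp_0$. This gives the approximations of \cite{PS,CTW2}, namely $\vp_\gamma\in C^\infty(M)$ with
\begin{equation}\label{Dp}
\ti\omega:=\omega^{(\gamma)}+\ddbar\vp_\gamma>0,\qquad \ti\omega^n=\gamma^n\omega^n,\qquad \vp_\gamma|_{\de M}=(1-\gamma)\vp_0.
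\end{equation}
Write $L=\ti g^{i\ov j}\de_i\de_{\ov j}$ and $T=\tr{\ti\omega}{\omega}$. By the arithmetic-geometric means inequality, $T\ge n/\gamma$.

If $\psi$ is a competitor in \eqref{env}, then $L((1-\gamma)\psi-\vp_\gamma)\ge\gamma T-n\ge0$ weakly. The maximum principle therefore gives
\begin{equation}\label{below}
(1-\gamma)\vp_0\le(1-\gamma)\vp\le\vp_\gamma.
\end{equation}
Set $u=\vp_\gamma-(1-\gamma)\vp_0$, so that $\ti\omega=\theta_\gamma+\ddbar u$ and $\Delta_gu\ge-C$. If $q$ solves $\Delta_gq=-1$ with $q|_{\de M}=0$, then
\begin{equation}\label{C0}
0\le u\le Cq.
\end{equation}
Hence $\sup_M|\vp_\gamma|$ and $\sup_{\de M}|\nabla\vp_\gamma|$ are bounded independently of $\gamma$.

Two more estimates are needed. The first holds for a general right hand side, and also when $\de M=\emptyset$.

\begin{theorem}\label{thmap}
Let $0\le\gamma\le1/2$, and let $\vp_\gamma,F\in C^\infty(M)$ satisfy
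$$\ti\omega:=\omega^{(\gamma)}+\ddbar\vp_\gamma>0,\qquad\ti\omega^n=e^F\omega^n.$$
Then on $M\setminus E$,
$$\text{\rm(i)}\quad|\nabla\vp_\gamma|\le C|s|_h^{-B},\qquad\qquad\text{\rm(ii)}\quad|\nabla^2\vp_\gamma|\le C|s|_h^{-B}.$$
In {\rm(i)}, $B$ and $C$ depend only on $M,\omega_0,s,h,\delta$ and on upper bounds for $\sup_M|\vp_\gamma|$, $\sup_{\de M}|\nabla\vp_\gamma|$, $\sup_MF$ and $\sup_M|\nabla F|$. In {\rm(ii)} they depend also on an upper bound for $\sup_{\de M}|\nabla^2\vp_\gamma|$ and a lower bound for $\nabla^2F$.
\end{theorem}

\begin{proposition}\label{propbd}
Under the hypotheses of Theorem \ref{mainthm}, the solutions of \eqref{Dp} satisfy $\sup_{\de M}|\nabla^2\vp_\gamma|\le C$ for all small $\gamma>0$, with $C$ independent of $\gamma$.
\end{proposition}

We first deduce Theorem \ref{mainthm}. By \eqref{C0} and Theorem \ref{thmap}(i) with $F=n\log\gamma$, along a sequence $\gamma\to0$ the solutions of \eqref{Dp} converge locally uniformly on $M\setminus E$. The limit is bounded and $\omega_0$-psh, so it extends across $E$, and it equals $\vp_0$ on $\de M$. It is thus a competitor in \eqref{env}, and by \eqref{below} it equals $\vp$. (This also recovers the fact that the envelope solves \eqref{HCMA}, since Monge-Amp\`ere measures of bounded potentials are continuous under locally uniform limits and do not charge $E$ \cite{BT2}.) By Proposition \ref{propbd} and Theorem \ref{thmap}(ii), $\nabla^2\vp_\gamma$ is uniformly bounded on compact subsets of $M\setminus E$. Hence $\vp\in C^{1,1}_{\rm loc}(M\setminus E)$.

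We turn to the two estimates. Below, $C$ and $c$ denote positive constants with the stated dependence.

\begin{proof}[Proof of Theorem \ref{thmap}]
Define $L$ and $T$ as above, and on $M\setminus E$ put
$$v=\vp_\gamma-(1-\gamma)\delta\log|s|_h^2+\sup_M|\vp_\gamma|.$$
Then $\ti\omega=\omega+\ddbar v$, and
\begin{equation}\label{basic}
Lv=n-T,\qquad T\ge ne^{-F/n}\ge c,\qquad \tr{\omega}{\ti\omega}\le e^FT^{n-1}\le CT^{n-1}.
\end{equation}
We have $1\le|s|_h^{-\delta}\le e^v\le C|s|_h^{-2\delta}$ and $|\nabla^k(v-\vp_\gamma)|\le C|s|_h^{-k}$ for $k=1,2$. So it is enough to bound $\nabla v$ and $\nabla^2v$ by powers of $e^v$. Moreover, if $A\delta>2$ then
\begin{equation}\label{decay}
e^{-Av}\big(|\nabla v|+|\nabla v|^2+|\nabla^2v|\big)\to0\quad\text{at }E.
\end{equation}

Our holomorphic charts come from a fixed finite atlas by affine or quadratic changes of variable, so that $(g_{i\ov j})$, its inverse and its derivatives are uniformly bounded. In a chart we regard real tangent vectors as elements $\eta\in\mathbb C^n$, with $|\eta|^2=g_{i\ov j}\eta^i\ov{\eta^j}$, and write $D$ for the Euclidean derivative. Thus $Dv(\eta)=2\re(v_i\eta^i)$ and
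\begin{equation}\label{hess}
\nabla^2v(\eta,\eta)=D^2v(\eta,\eta)-2\re\big(\Gamma^l_{ij}\eta^i\eta^jv_l\big).
\end{equation}

\begin{lemma}\label{lemvar}
Let $X$ be a holomorphic $\mathbb C^n$-valued function in a chart, and put $w_1=Dv(X)$, $w_2=D^2v(X,X)$ and $m=|X|+|DX|$. At interior points of $M\setminus E$,
$$|Lw_1|\le CmT,\qquad Lw_2\ge-Cm^2T,$$
where $C$ does not depend on $X$.
\end{lemma}

\begin{proof}
For small real $t$, pull back the equation by the local biholomorphism $\Phi_t(z)=z+tX(z)$. With $g_t=\Phi_t^*g$ we get
$$\log\det\big((g_t)_{i\ov j}+(v\circ\Phi_t)_{i\ov j}\big)=F\circ\Phi_t+\log\det g_t.$$
At $t=0$ the first two $t$-derivatives of $v\circ\Phi_t$ are $w_1$ and $w_2$. Since
$$(g_t)_{i\ov j}=g_{k\ov l}(z+tX)\,(\delta^k_i+t\de_iX^k)\,\ov{(\delta^l_j+t\de_jX^l)},$$
those of $g_t$ satisfy $|\dot g|\le Cm$ and $|\ddot g|\le Cm^2$. Differentiating once, and then again using the concavity of $\log\det$, gives
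$$|Lw_1+\ti g^{i\ov j}\dot g_{i\ov j}|\le Cm,\qquad Lw_2+\ti g^{i\ov j}\ddot g_{i\ov j}\ge-Cm^2.$$
The lemma follows because $|\ti g^{i\ov j}|\le CT$ and $T\ge c$.
\end{proof}

The next lemma is the key point.

\begin{lemma}\label{lemtouch}
Let $k\in\{1,2\}$. Near an interior point $x_0$, let $\Lambda$ be a smooth function on $M$ and $P$ a smooth function on $TM$. Suppose that $P(\eta)\le e^\Lambda|\eta|^k$ for all $\eta$, with equality for a unit vector $\xi$ at $x_0$. In holomorphic normal coordinates centered at $x_0$, set
$$f(z)=1-\frac2k\sum_i\Lambda_i(0)z^i,\qquad X=f\xi,\qquad w=P(X).$$
Then at $x_0$,
$$Lw\le w\,(L\Lambda+C_0T),$$
where $C_0$ depends only on $(M,g)$.
\end{lemma}

\begin{proof}
Regard $\xi$ as a vector field with constant coefficients, and let $G=\Lambda+k\log|f|+k\log|\xi|$. Then $w\le e^G$, with equality at $x_0$. The choice of $f$ and of the coordinates gives $dG(x_0)=0$. Hence $Lw\le Le^G=wLG$ at $x_0$. Finally, $\log|f|$ is pluriharmonic and $kL\log|\xi|\le C_0T$.
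\end{proof}

\emph{Proof of} (i). Fix $A_1\ge C_0+1$ with $A_1\delta>2$, and let
$$Q=e^{-A_1v+e^{-v}}|\nabla v|.$$
By \eqref{decay}, $Q$ attains its maximum at some $x_0\in M\setminus E$. We claim that $Q(x_0)\le C$. We may assume that $x_0$ is interior and $|\nabla v|(x_0)\ge1$. Apply Lemma \ref{lemtouch} with $k=1$, $P=Dv$ and $\Lambda=A_1v-e^{-v}+\log Q(x_0)$.

At $x_0$ we have $w=|\nabla v|$, $\xi^j=2v_{\ov j}/w$ and $f_i=-2av_i$, where $a=A_1+e^{-v}\le A_1+1$. Also $v_{l\ov j}=\ti g_{l\ov j}-\delta_{lj}$, and differentiating the equation gives $Lv_l=F_l$. Therefore
$$Lw=2\re L(f\xi^lv_l)=2\re\big(\xi^lF_l+\xi^lf_l-\ti g^{i\ov j}f_i\xi^j\big)\ge-C-2aw,$$
because $\xi^lf_l=-aw$ and $-\ti g^{i\ov j}f_i\xi^j=4a|\de v|_{\ti g}^2/w\ge0$. On the other hand, the lemma gives
$$Lw\le w\big(an-(a-C_0)T-e^{-v}|\de v|^2_{\ti g}\big).$$
Hence $T+e^{-v}|\de v|^2_{\ti g}\le C$. By \eqref{basic}, $\ti\omega\le C\omega$ at $x_0$, so $|\nabla v|^2\le Ce^v$ there, which proves the claim. Thus
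\begin{equation}\label{grad}
|\nabla v|\le Ce^{A_1v}\quad\text{on }M\setminus E.
\end{equation}

\emph{Proof of} (ii). Let
$$P(\eta)=\nabla^2v(\eta,\eta)+Dv(\eta)^2,\qquad\mu=\max_{|\eta|=1}P(\eta),\qquad Q=e^{-Av}\mu,$$
with $A\ge2A_1$ to be chosen. Since $\Delta_gv\ge-n$, we have $|\nabla^2v|\le C(1+\max(\mu,0))$, so it suffices to bound $Q$ from above. By \eqref{decay} we may assume that $Q$ has a positive maximum at an interior point $x_0\in M\setminus E$. Apply Lemma \ref{lemtouch} with $k=2$ and $\Lambda=Av+\log Q(x_0)$. At $x_0$ we get $w=\mu$ and
\begin{equation}\label{upper}
Lw\le w\big(An-(A-C_0)T\big).
\end{equation}
Put $R=1+|\nabla v|^2(x_0)$. By \eqref{grad}, it is enough to show that $w(x_0)\le CR$.

In the notation of Lemma \ref{lemvar}, formula \eqref{hess} gives
$$w=w_2+w_1^2-2\re\big(\Gamma^l_{ij}\xi^i\xi^j\,f^2v_l\big).$$
We apply $L$ at $x_0$, where $m\le CA\sqrt R$. Until $A$ is fixed, constants do not depend on $A$. Lemma \ref{lemvar} gives
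$$Lw_2\ge-CA^2RT,\qquad L(w_1^2)\ge2|\de w_1|^2_{\ti g}-CART.$$
In the last term of $w$, at least one derivative must fall on $\Gamma^l_{ij}$, which vanishes at $x_0$. So $L$ of that term is bounded in absolute value by $CT(m|\nabla v|+|\nabla^2v|)\le CT(AR+w)$. Altogether,
\begin{equation}\label{lower}
Lw\ge2|\de w_1|^2_{\ti g}-C_1T(w+A^2R).
\end{equation}

Now fix $A=\max(2A_1,C_0+2C_1+1)$. If $w\le A^2R$ we are done. Otherwise \eqref{upper} and \eqref{lower} give
$$Tw+2|\de w_1|^2_{\ti g}\le Anw.$$
So $T\le An$, hence $\ti\omega\le C\omega$ by \eqref{basic}, and hence $|Dw_1|\le C\sqrt w$. But
$$Dw_1(\xi)=D^2v(\xi,\xi)+Dv\big(DX(\xi)\big)\ge w-CR.$$
Thus $w\le CR+C\sqrt w$, and so $w\le CR$.
\end{proof}

\begin{remark}
For the solutions of \eqref{Dp} with $\gamma$ small, the bound on $T$ reached in each part already contradicts $T\ge n/\gamma$. The terms $e^{-v}$ and $Dv(\eta)^2$ in the test functions are there only to cover general $F$.
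\end{remark}

\begin{proof}[Proof of Proposition \ref{propbd}]
It suffices to bound $\nabla^2u$. Since $\theta\ge0$, condition \eqref{pos} makes $\theta+\sqrt{-1}\de\rho\wedge\ov\de\rho$ positive definite along $\de M$. So for a small fixed $\ve>0$ the collar $U=\{\rho\le\ve\}$ misses $E$, and on it
$$\theta_\gamma+\ddbar(\rho^2-\ve\rho)\ge\tfrac12\theta+2\sqrt{-1}\de\rho\wedge\ov\de\rho-C\ve\omega\ge2c\,\omega.$$
The function $b=u+\rho(\ve-\rho)$ is nonnegative on $U$ and vanishes on $\de M$. For $\gamma\le c$, the inequality $T\ge n/\gamma$ gives
\begin{equation}\label{barrier}
Lb\le n-2cT\le-cT\quad\text{on }U.
\end{equation}
By Theorem \ref{thmap}(i), $|\nabla u|\le C$ on $U$. By \eqref{C0}, along $\de M$ we have $du=\kappa\,d\rho$ with $0\le\kappa\le C$.

Fix $p\in\de M$, and a chart centered at $p$ in which $\rho=\re z^n+O(|z|^2)$. Let $\Omega=\{|z|\le r,\ \rho\ge0\}\subset U$, with $r>0$ independent of $p$, and let $\nu=(0,\dots,0,1)$.

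\emph{Tangential derivatives.} The function $u-\kappa(p)\rho$ vanishes on $\de M$ and has a critical point at $p$. Hence $D^2u=\kappa D^2\rho$ on $T_p\de M$, and this is bounded. By pseudoconcavity and \eqref{pos}, we also get
\begin{equation}\label{tang}
\ti\omega=\theta_\gamma+\kappa\ddbar\rho\ge\tfrac12\theta\ge c\,\omega\quad\text{on }H_p=\{z^n=0\}.
\end{equation}

\emph{Mixed derivatives.} Let $\tau\in T_p\de M$ be a unit vector. The function $D\rho(\tau)$ vanishes at $p$, so it equals $\re\ell(z)+O(|z|^2)$ for a complex linear form $\ell$ with bounded coefficients. The holomorphic vector field $X=\tau-\ell(z)\nu$ then satisfies $D\rho(X)=O(|z|^2)$. It follows that $|Du(X)|\le C_2|z|^2$ on $\de\Omega$: on $\de M$ because $du=\kappa\,d\rho$, and on $\{|z|=r\}$ by the gradient bound.

The derivatives of $u-v$ are uniformly bounded on $U$, so Lemma \ref{lemvar} gives $|L(Du(X))|\le CT$. Also $L|z|^2\le CT$. By \eqref{barrier}, for $C_3$ large the two functions
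$$C_3b+C_2|z|^2\pm Du(X)$$
are $L$-superharmonic in $\Omega$ and nonnegative on $\de\Omega$. They are therefore nonnegative on $\Omega$, and they vanish at $p$. Differentiating in the direction $\nu$ at $p$ gives $|D^2u(\tau,\nu)|\le C$.

\emph{The normal derivative.} At $p$, the vector $\beta=(\ti g_{i\ov n})_{i<n}$ is now bounded, and the matrix $N=(\ti g_{i\ov j})_{i,j<n}$ is bounded below by \eqref{tang}. Since $\det\ti g\le C$,
$$0<\ti g_{n\ov n}=\frac{\det\ti g}{\det N}+\beta^*N^{-1}\beta\le C.$$
Finally $4u_{n\ov n}=D^2u(\nu,\nu)+D^2u(\sqrt{-1}\nu,\sqrt{-1}\nu)$ and $\sqrt{-1}\nu$ is tangent to $\de M$, so $|D^2u(\nu,\nu)|\le C$.
\end{proof}

\section{Semipositive boundary data}

Here we prove Theorem \ref{thmex}. Let $Y=(\mathbb C/10\,\mathbb Z[\sqrt{-1}])^2$, with coordinates $z_1,z_2$ and $x_j=\re z_j\in[-5,5]$, and let
$$\omega_0=\sqrt{-1}(dz_1\wedge d\ov z_1+dz_2\wedge d\ov z_2),\qquad\rho_\pm=(x_1\mp2)^2+(x_2+1)^2-1.$$
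Set $M=\{\rho_+\ge0,\ \rho_-\ge0\}\subset Y$ and $E=0$. Thus we have removed the tubes over two disjoint discs in the $(x_1,x_2)$-plane, both tangent to $\{x_2=0\}$ from below. The functions $\rho_\pm$ are strictly psh, so $\de M$ is strictly pseudoconcave.

Choose a smooth $10$-periodic function $a\ge0$, with mean value $1$, which vanishes on $[-3,3]$. Let $\vp_0=\vp_0(x_1)$ be a periodic solution of $\vp_0''=4(a-1)$. Then
$$\theta=\sqrt{-1}\big(a(x_1)\,dz_1\wedge d\ov z_1+dz_2\wedge d\ov z_2\big)\ge0.$$
By \eqref{env}, $u=\vp-\vp_0$ is the supremum of the $\theta$-psh functions whose upper limits along $\de M$ are nonpositive.

For $-1<t\le0$, the annulus
$$\Sigma_t=\Big\{z_2=t,\ |x_1|<2-\sqrt{1-(t+1)^2}\Big\}$$
lies in the interior of $M$ and has its boundary in $\de M$. Since $\theta|_{\Sigma_t}=0$, every competitor is subharmonic (or $-\infty$) on $\Sigma_t$, hence nonpositive there. So $u(0,t)\le0$.

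On the other hand, $\psi=\max\{2x_2(1-x_2),0\}$ satisfies $\psi''\ge-4$ weakly, so it is $\theta$-psh. It vanishes on $\de M\subset\{-2\le x_2\le0\}$, and therefore $u\ge\psi$. We conclude that
$$u(0,t)=0\ \text{ for }-1<t\le0,\qquad u(0,t)\ge2t(1-t)\ \text{ for }0<t<1.$$
Hence $\vp$ is not differentiable at the origin, which is an interior point of $M$. This proves Theorem \ref{thmex}.

\begin{remark}
In this example \eqref{pos} fails only over the top and bottom points of the two circles. By Theorem \ref{thmap}, $\sup_{\de M}|\nabla^2\vp_\gamma|$ must be unbounded as $\gamma\to0$. To get an example with $E\neq0$, blow up a point with $x_2=5$ and pull back $\omega_0$ and $\vp_0$; the argument is unchanged.
\end{remark}

\end{document}
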